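\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{\bf The supersymmetric linear dilaton geometries\\
of gauged Maxwell--Einstein supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which general linear dilaton geometries are half--BPS solutions of
$U(1)_R$--gauged $\mathcal N=2$, $D=5$ supergravity, for any number of vector multiplets and any
cubic prepotential. These geometries are labelled by an exponent $c^2$, equal to $0$ for anti-de
Sitter space and to $1$ for the dual of little string theory. We find all the theories that admit
$c^2=1$, and show that their bosonic equations truncate consistently to those of the known
minimal model. On a finite interval, an exponent occurs if and only if it is $0$, $1$, $4$, or a
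number between $1$ and $4$ that is twice a ratio of odd integers. Every half--BPS flat wall with
unbounded warping approaches one of the four values $0,1,2,4$. The value $2$ is new, and we
realise it exactly with two vector multiplets.
\end{abstract}

\section{Introduction}

The holographic dual of Little String Theory (LST) has a flat string--frame metric and a linear
dilaton~\cite{ABKS}. Its five--dimensional version addresses the hierarchy problem~\cite{AADG} and
describes the continuum limit of the clockwork~\cite{GM}. It belongs to the family of general linear
dilaton (GLD) geometries~\cite{CIS,INO},
\begin{equation}\label{gld}
ds^2=e^{2ky}\,\eta_{\mu\nu}dx^\mu dx^\nu+e^{2c^2ky}\,dy^2\,,\qquad k\neq0\,.
\end{equation}
The exponent $c^2$, called $\hat c^2$ in~\cite{INO}, controls the Kaluza--Klein masses and couplings.
The Randall--Sundrum model~\cite{RS} has $c^2=0$ and the LST dual has $c^2=1$. In dilaton gravity
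$c^2$ is arbitrary, so it is natural to ask which values supersymmetry allows, and in which theories.

Antoniadis, Delgado, Markou and Pokorski~\cite{ADMP}, and independently Kehagias and
Riotto~\cite{KR}, obtained the LST dual as a half--BPS vacuum of $U(1)_R$--gauged $\mathcal N=2$
supergravity with one vector multiplet. Other gaugings of the same prepotential give $c^2=0$ and
$c^2=4$~\cite{KR}. Antoniadis, Markou and Rondeau showed that the embedding of the LST dual is
unique among theories with one vector multiplet~\cite{AMR}. Im, Nilles and Olechowski added the
universal hypermultiplet and found $c^2=6,7,10$ in examples from heterotic M-theory~\cite{INO}. For
general prepotentials, the infinite distance limits of the ungauged theory have been classified by the
behaviour of the gauge couplings, using simplicial cones on which the cubic couplings are
non--negative~\cite{KLW,CKLW}. That classification does not fix the exponent of a wall. In fact the
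new solution found below leaves every such cone.

Here we solve the problem for the $U(1)_R$ gauging with any number $n$ of vector multiplets and any
prepotential. We assume only that the kinetic terms are positive along the solution. The scalar
manifold need not be symmetric or complete, and the scalars need not follow a geodesic. There are
three results.
\begin{enumerate}
\item[I.] The theories with a half--BPS LST vacuum are exactly those of eq.~(\ref{normal}). In each
of them the vacuum lies in a consistent bosonic truncation to the model of~\cite{ADMP,KR}.
\item[II.] Some slice of (\ref{gld}) is a half--BPS solution of some theory if and only if
\begin{equation}\label{slices}
c^2\in\{0,1,4\}\qquad\text{or}\qquad 1<c^2<4\ \text{ with }\ c^2/2\ \text{ a ratio of odd integers.}
\end{equation}
\item[III.] On any half--BPS flat wall whose warp factor tends to zero or to infinity, the local
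exponent tends to one of the values
\begin{equation}\label{four}
c^2=0,\ 1,\ 2,\ 4\,.
\end{equation}
For each of them the whole of (\ref{gld}) is a half--BPS solution of some theory. Moreover, the
warping that can accumulate while $c^2$ stays in a compact interval avoiding these values is
bounded in terms of $n$ and that interval.
\end{enumerate}

The paper is organised as follows. Section~2 recalls the gauged supergravity and puts its BPS
equations in algebraic form. In Section~3 we derive a positivity identity and deduce result~I.
Section~4 treats results II and III, and Section~5 gives the Lagrangian of the model with $c^2=2$.
In Section~6 we discuss the spectrum and the consequences for heterotic M-theory. Three appendices
contain the standard facts that we use and the detailed proofs for Section~4.

\section{Gauged $\mathcal N=2$, $D=5$ supergravity and its walls}

We use the theory of~\cite{GST1,GST2} in the normalisation of~\cite{ADMP}, with $\kappa=1$. It is
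specified by a cubic form $\F(\xi)=\tri{\xi,\xi,\xi}$ and a non--zero linear form $P_0$ on
$\E=\mathbb R^{n+1}$. The bracket is symmetric and trilinear. The scalars $\phi^x$ parametrise the
hypersurface $\F=1$, and
\begin{equation}
e^{-1}\mathcal L_{bos}=\tfrac12\mathcal R-\tfrac12g_{xy}\,\partial_M\phi^x\partial^M\phi^y
-\tfrac14G_{IJ}F^I_{MN}F^{JMN}-g^2P+e^{-1}\mathcal L_{CS}\,,
\end{equation}
\begin{equation}\label{couplings}
G_{IJ}=-\tfrac12\partial_I\partial_J\ln\F\,,\quad
g_{xy}=G_{IJ}\partial_x\xi^I\partial_y\xi^J\,,\quad
P=-P_0^2+\tfrac34g^{xy}\partial_xP_0\,\partial_yP_0\,.
\end{equation}
The Chern--Simons couplings are proportional to the coefficients of $\F$. Let
$B_\xi=\tri{\xi,\cdot,\cdot}$. The tangent space to $\F=1$ is the $B_\xi$--orthogonal complement of
$\xi$, and on it $G=-3B_\xi$. Also $\xi$ is $G$--orthogonal to this space, with $G(\xi,\xi)=3/2$.
The kinetic terms are therefore positive exactly when $B_\xi$ has signature $(+,-,\dots,-)$.

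Consider a background with four--dimensional Poincar\'e invariance,
\begin{equation}
ds^2=e^{2\sigma(r)}\eta_{\mu\nu}dx^\mu dx^\nu+dr^2\,,\qquad\phi^x=\phi^x(r)\,,\qquad A^I_M=0\,.
\end{equation}
The fermion variations vanish for four of the eight supercharges precisely when, up to $r\to-r$,
\begin{equation}\label{bps}
\dot\sigma=W\,,\qquad\dot\phi^x=-3g^{xy}\partial_yW\,,\qquad W=p(\xi)\,,\qquad p\equiv gP_0/\sqrt6\,.
\end{equation}
These equations imply the field equations~\cite{BKVP,CDKVP}. We call a solution of (\ref{bps}) with
positive kinetic terms a \emph{wall}. Where $W\neq0$ its local exponent is
\begin{equation}\label{cdef}
c^2\equiv-\ddot\sigma/\dot\sigma^2=3g^{xy}\,\partial_xW\partial_yW/W^2\,.
\end{equation}
The metric has the form (\ref{gld}) exactly when this function is constant.

The flow can be integrated for any cubic~\cite{LOSW,BKVP}. The second equation of (\ref{bps}) says
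that $\tri{\xi,\dot\xi,e}=p(e)$ for every tangent vector $e$. Since $\tri{\xi,\dot\xi,\xi}=0$, it is
equivalent to $\tri{\xi,\dot\xi,\cdot}=p-W\tri{\xi,\xi,\cdot}$. With $X=e^\sigma\xi$ and
$dz=2e^{2\sigma}dr$, the system (\ref{bps}) thus becomes
\begin{equation}\label{alg}
\tri{X,X,\cdot}=z\,p+q\,,
\end{equation}
where $q$ is a constant linear form. Set $f=\F(X)=e^{3\sigma}$ and denote $d/dz$ by a prime. Then
\begin{equation}\label{ids}
\tri{X,X',\cdot}=\tfrac12p\,,\quad p(X)=\tfrac23f'\,,\quad q(X)=f-\tfrac23zf'\,,\quad
c^2=1-\frac{3ff''}{f'^2}\,.
\end{equation}
We are free to rescale $X$, by shifting $\sigma$, and to make affine changes of $z$, which at most
rescale $g$.

\section{The 5D dual of LST with $n$ vector multiplets}

Suppose that $c^2>0$ is constant on an interval. By (\ref{ids}), $(f/f')'=(c^2+2)/3$. We may
therefore arrange that $f=z^\gamma$, with any chosen interior point at $z=1$, where
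\begin{equation}\label{params}
\gamma=\frac3{c^2+2}\,,\qquad a\equiv\frac{2\gamma}3\in(0,1)\,,\qquad
\nu\equiv2-2\gamma=\frac{2(c^2-1)}{c^2+2}\in(-1,2)\,.
\end{equation}
The linear forms $u=p/a$ and $v=q/(1-a)$ take the values $z^{\gamma-1}$ and $z^\gamma$ on $X$. The
rescaled curve $Y=z^{\nu/2}X$ then obeys
\begin{equation}\label{Y}
u(Y)=1\,,\qquad v(Y)=z\,,\qquad\tri{Y,Y,\cdot}=z^\nu\big(az\,u+(1-a)\,v\big)\,.
\end{equation}

Let $B=B_{X(1)}$, and let $\Pi$ be the span of $X(1)$ and $X'(1)$. These vectors have $(u,v)=(1,1)$
and $(\gamma-1,\gamma)$, and their images under $B$ are $au+(1-a)v$ and $au/2$. Hence
$\E=\Pi\oplus K$ with $K=\ker u\cap\ker v$, and the sum is $B$--orthogonal. The same data determine
$B$ on $\Pi$, where it has signature $(+,-)$. If $\pi$ is the projection on $K$, then for any vector
$e$ with components $u=u(e)$, $v=v(e)$,
\begin{equation}\label{split}
6B(e,e)=(2-\nu)(1-\nu)u^2+2(2-\nu)(1+\nu)uv+\nu(1+\nu)v^2+6B(\pi e,\pi e)\,.
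\end{equation}

The symmetry of the bracket gives a second expression for $B$ on the curve itself. Indeed, (\ref{Y})
gives $B(Y,Y)=\tri{Y,Y,X(1)}=z^\nu(az+1-a)$. Comparing with (\ref{split}),
\begin{equation}\label{key}
-6B(\pi Y,\pi Y)=D(z)\,,
\end{equation}
\begin{equation}\label{D}
D\equiv(2-\nu)(1-\nu)-2(1+\nu)z^\nu+2(2-\nu)(1+\nu)z-2(2-\nu)z^{1+\nu}+\nu(1+\nu)z^2\,.
\end{equation}
Thus the distance of the curve from the plane $\Pi$ is independent of the prepotential. One finds
\begin{equation}\label{D3}
D(1)=D'(1)=D''(1)=0\,,\qquad D'''=2\nu(1-\nu)(1+\nu)(2-\nu)\,z^{\nu-3}(z-1)\,,
\end{equation}
so $D$ has the sign of $\nu(1-\nu)$ for all positive $z\neq1$. Up to this point we have not used
positivity of the kinetic terms. It makes $B$ negative definite on $K$, so $D\geq0$ and
\begin{equation}\label{window}
0\leq\nu\leq1\,,\qquad\text{that is}\qquad1\leq c^2\leq4\,.
\end{equation}
In particular, no supersymmetric GLD geometry in these theories lies between anti-de Sitter space
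and the LST dual.

For the LST dual $\nu=0$, and $D$ vanishes identically. By (\ref{key}) the wall then lies in $\Pi$.
Write $s=u$, $t=v$, let $e_s,e_t$ be the dual basis of $\Pi$, and let $\chi^\alpha$ be linear
coordinates on $K$, with $\alpha=1,\dots,n-1$. Then $X=e_s+ze_t$, and the powers of $z$ in (\ref{Y})
give
\begin{equation}
\tri{e_s,e_s,\cdot}=\tfrac13t\,,\qquad\tri{e_s,e_t,\cdot}=\tfrac13s\,,\qquad\tri{e_t,e_t,\cdot}=0\,.
\end{equation}
This fixes all terms of $\F$ of order zero and one in $\chi$. We conclude that
\begin{equation}\label{normal}
\F=ts^2-t\,Q_1(\chi)-s\,Q_2(\chi)+C_3(\chi)\,,\qquad P_0=As\,,\qquad Q_1+Q_2>0\,,
\end{equation}
where $Q_1,Q_2$ are quadratic forms, $C_3$ is a cubic form and $A\neq0$ is a constant.

Conversely, for any such data $X=(1,z,0)$ solves (\ref{alg}) with $p=2s/3$, $q=t/3$ and $f=z$. Other
values of $gA$ follow by rescaling $z$. The kinetic terms are positive where $zQ_1+Q_2>0$. This holds
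near $z=1$, and it holds on the whole linear dilaton space $z>0$ if and only if both $Q_1$ and $Q_2$
are positive semidefinite.

Finally, $\F=ts^2+O(\chi^2)$ gives $t=s^{-2}+O(\chi^2)$ on the scalar manifold. By (\ref{couplings}),
the components $G_{s\alpha}$, $G_{t\alpha}$, $g_{s\alpha}$ are $O(\chi)$, while $G_{ss}$, $G_{st}$,
$G_{tt}$, $g_{ss}$ and $P$ are corrected only at $O(\chi^2)$. No Chern--Simons term is linear in
$A^\alpha_M$. The bosonic Lagrangian thus has no term linear in $(\chi^\alpha,A^\alpha_M)$, and
setting these fields to zero is a consistent truncation. With $\Phi=\sqrt3\ln s$, the remaining
scalar Lagrangian is
\begin{equation}
e^{-1}\mathcal L_{dilaton}=-\tfrac12(\partial\Phi)^2+\tfrac34g^2A^2e^{2\Phi/\sqrt3}\,.
\end{equation}
The truncated theory is the model of~\cite{ADMP,KR}; the $s^3$ term allowed in~\cite{ADMP} is removed
by a shift of $t$. This proves result~I, whose case $n=1$ is the uniqueness found in~\cite{AMR}.

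\section{The general linear dilaton}

The values $c^2=0,1,4$ occur for $\F=ts^2$ and $P_0=As+A't$, with $AA'>0$, $A'=0$ and $A=0$
respectively~\cite{KR}. By (\ref{window}), the only other candidates have $0<\nu<1$. They need
$n\geq2$, since $D\neq0$ requires $K\neq0$.

A solution of (\ref{alg}) is an algebraic function of $z$, so $\gamma$ is rational. Write
$\nu=j/\ell$ in lowest terms. In Appendix~\ref{appB} we prove the following statement.
\begin{quote}\it
A wall with constant $\nu=j/\ell\in(0,1)$ on an interval exists if and only if $\ell$ is even. In
that case $n=\ell$ vector multiplets suffice.
\end{quote}
Now $c^2/2=(\ell+j)/(2\ell-j)$. For even $\ell$ both integers are odd, and for odd $\ell$ they have
opposite parity. This gives result~II. For example, $c^2=2$, $10/7$ and $14/5$ occur, whereas
$c^2=3/2$ and $3$ occur for no prepotential.

The slices constructed in Appendix~\ref{appB} may be short, whereas a large hierarchy requires a large
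change of $\sigma$. To study long walls, define
\begin{equation}
T(z_1,z_2,z_3)=\tri{X(z_1),X(z_2),X(z_3)}\,,\qquad T_{ikm}=T(z_i,z_k,z_m)\,.
\end{equation}
When two arguments coincide, (\ref{alg}) and (\ref{ids}) express $T$ through the warp factor:
\begin{equation}\label{diag}
T_{112}=f(z_2)+\tfrac23(z_1-z_2)f'(z_2)\,.
\end{equation}
The Cauchy--Schwarz inequality for $-B_{X(z_1)}$ on the orthogonal complement of $X(z_1)$ reads
\begin{equation}\label{CS}
(T_{112}T_{113}-T_{111}T_{123})^2\leq(T_{112}^2-T_{111}T_{122})(T_{113}^2-T_{111}T_{133})\,.
\end{equation}
Hence $f$ and $f'$ bound all of $T$, and we can take limits of walls. A limit may have degenerate
kinetic terms. We therefore define a \emph{weak wall} to be a semi--algebraic solution of (\ref{alg})
for which $f>0$ and $B_X$ has exactly one positive eigenvalue. Every wall is a weak wall
(Appendix~\ref{appA}). The derivations of (\ref{ids}), (\ref{window}), (\ref{diag}) and (\ref{CS})
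apply to weak walls wherever they are smooth. In Appendix~\ref{appC} we prove:
\begin{quote}\it
If a weak wall has $f\sim{\rm const}\cdot z^\gamma$ with $\gamma>0$, as $z\to0^+$ or as
$z\to\infty$, then
\begin{equation}\label{gammas}
\gamma\in\{\tfrac32,\ 1,\ \tfrac34,\ \tfrac12\}\,.
\end{equation}
\end{quote}

Consider now any wall with $\sigma\to\pm\infty$ at one end. The inequality $c^2\geq0$ says that
$f^{2/3}$ is concave. Thus $f\to\infty$ is possible only at infinite $z$, and $f\to0$ only at finite
$z$. After an affine change of $z$, the function $f$ has a Puiseux expansion at $z=\infty$ or $z=0$
with leading power $\gamma>0$. By (\ref{ids}), $c^2\to3/\gamma-2$, and (\ref{gammas}) gives the list
(\ref{four}).

The last part of result~III is also proved in Appendix~\ref{appC}, in the following form.
\begin{quote}\it
Let $J$ be a compact interval that contains none of $0,1,2,4$. For each $n$ there is a finite
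$L(n,J)$ such that, in every theory with $n$ vector multiplets, every segment of a wall on which
$c^2\in J$ obeys
\begin{equation}\label{bound}
|\Delta\sigma|\leq L(n,J)\,.
\end{equation}
\end{quote}
So at fixed $n$, tuning the couplings cannot produce an arbitrarily large hierarchy with any other
exponent. The proof does not give a numerical value for $L$. It remains to show that $c^2=2$ occurs
with unbounded warping.

\section{The Lagrangian for $c^2=2$}

Take two vector multiplets, with
\begin{equation}\label{new}
\F=\tfrac12\,\chi\,(3uv-\chi^2)\,,\qquad P_0=Au\,.
\end{equation}
Then $\tri{\xi,\xi,\cdot}=\frac12\big(v\chi\,du+u\chi\,dv+(uv-\chi^2)\,d\chi\big)$. The curve
\begin{equation}
X=(u,v,\chi)=(z^{-1/4},\,z^{3/4},\,z^{1/4})
\end{equation}
therefore solves (\ref{alg}) for all $z>0$, with $f=z^{3/4}$ and hence $c^2=2$.

We solve the constraint $\F=1$ by
\begin{equation}
u=e^{\varphi}\sqrt{\frac{2+\chi^3}{3\chi}}\,,\qquad v=e^{-\varphi}\sqrt{\frac{2+\chi^3}{3\chi}}\,,
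\qquad\chi>0\,.
\end{equation}
Equation (\ref{couplings}) gives
\begin{equation}\label{newL}
e^{-1}\mathcal L_{scalar}=-\frac{2+\chi^3}4(\partial\varphi)^2
-\frac{3(1+2\chi^3)}{4\chi^2(2+\chi^3)}(\partial\chi)^2
+g^2A^2e^{2\varphi}\,\frac{\chi^2(2+\chi^3)}{2(1+2\chi^3)}\,.
\end{equation}
The scalar metric is positive and complete. This surface is known: it is case (c) of Theorem~1
in~\cite{CDL}. The vector and fermion couplings follow from (\ref{new}) by the formulae
of~\cite{GST1,GST2}. In these variables the half--BPS vacuum is
\begin{equation}\label{newsol}
ds^2=\mu r\,\eta_{\mu\nu}dx^\mu dx^\nu+dr^2\,,\qquad e^{-\varphi}=\mu r\,,\qquad\chi=1\,,\qquad
\mu=\sqrt{2/3}\;gA\,.
\end{equation}
This completes result~III.

The line $\chi=1$ is not a geodesic, and the potential is not stationary across it. In the equation
of motion of $\chi$, the last term of (\ref{newL}) contributes $\frac12g^2A^2e^{2\varphi}$ and the
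first contributes $-\frac34\dot\varphi^2$. These cancel on (\ref{newsol}). Thus the solution has the
GLD metric although $\chi=1$ is not a consistent truncation, and a search for single--field
truncations would miss it. The same mechanism operates in axion--dilaton walls~\cite{ST}.

\section{Spectrum and concluding remarks}

A characteristic feature of the LST dual is a continuum of states above a mass gap~\cite{AADG}. The
classification (\ref{normal}) tells us when the additional vectors share it. Take $Q_1,Q_2\geq0$ and
diagonalise them simultaneously, with diagonal entries $\lambda_\alpha$ and $\mu_\alpha$. In the
conformal coordinate $y$, the vacuum has $s=e^{-\sigma}$, $t=e^{2\sigma}$ and
\begin{equation}
e^{3\sigma}=e^{-2M_{\rm gap}y}\,,\qquad M_{\rm gap}=\frac{\sqrt3}{2\sqrt2}\,|gA|\,,
\end{equation}
where $M_{\rm gap}$ is the gap of the minimal model~\cite{ADMP}. At quadratic order each $A^\alpha_M$
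decouples. It has a flat--space Maxwell Lagrangian multiplied by
$\omega=e^\sigma G_{\alpha\alpha}=\lambda_\alpha e^{3\sigma}+\mu_\alpha$. Its transverse modes obey a
Schr\"odinger equation with eigenvalue $m^2$ and potential
\begin{equation}
\omega^{-1/2}\,\partial_y^2\,\omega^{1/2}=M_{\rm gap}^2\,\theta(2-\theta)\,,\qquad
\theta=\lambda_\alpha e^{3\sigma}/\omega\,.
\end{equation}
For $\mu_\alpha=0$ this is the constant $M_{\rm gap}^2$. For $\mu_\alpha>0$ it vanishes as
$y\to\infty$, and the continuum starts at zero mass. On the uncompactified background, the continuum
of every vector is therefore gapped if and only if $Q_2=0$, that is
\begin{equation}
\F=t\,(s^2-\chi^\alpha\chi^\alpha)+C_3(\chi)\,.
\end{equation}
This is the tree--level heterotic prepotential~\cite{AFT}, up to a cubic in the additional fields
alone.

Our results also apply to the walls of five--dimensional heterotic M-theory~\cite{LOSW,INO}. There the
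flow (\ref{bps}) involves one more canonical scalar $S$, with Calabi--Yau volume $e^{\sqrt2S}$, and
$W=e^{-\sqrt2S}p(\xi)$. In the coordinate $d\tilde r=e^{-\sqrt2S}dr$, the pair $(\sigma,\xi)$ is a wall
in the sense of Section~2. By (\ref{cdef}), the full exponent is that of this wall plus $6$. Hence,
for any $h^{1,1}$ and any intersection numbers, a constant exponent is either $6$ or lies in $[7,10]$,
and the asymptotic exponent is $6$, $7$, $8$ or $10$. If the K\"ahler cone is polyhedral and the wall
stays inside it, the asymptotic value $8$ is excluded (see the end of Appendix~\ref{appC}). For these
manifolds the values $6,7,10$ found in examples in~\cite{INO} are therefore the only asymptotic ones.

We have worked throughout with the classical two--derivative theory. We do not know whether
(\ref{new}) has a string theory origin, and we make no claim about general gaugings of
hypermultiplet isometries.

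\appendix
\numberwithin{equation}{section}

\section{Conventions and standard facts}\label{appA}

The spacetime metric is mostly plus, and the curvature of a sphere is positive.

We use the following fact of linear algebra. If a symmetric form $B$ has exactly one positive
eigenvalue and $B(X,X)>0$, then $B$ is negative semidefinite on the orthogonal complement of $X$.
A null vector of a semidefinite form lies in its kernel, so
\begin{equation}\label{lin}
B(X,e)=0\quad\Longrightarrow\quad B(e,e)<0\ \ \text{or}\ \ B(e,\cdot)=0\,.
\end{equation}

A set is semi--algebraic if it is a finite union of sets defined by finitely many real polynomial
equations and inequalities. A map is semi--algebraic if its graph is. We need three standard
results~\cite{BCR,vdD}.
\begin{enumerate}
\item[(a)] Near $0^+$ or $\infty$, a semi--algebraic function of one variable is either zero or a
convergent Puiseux series. The series has rational exponents and can be differentiated term by term.
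In particular, a bounded semi--algebraic function has a limit there.
\item[(b)] Sets defined from semi--algebraic sets by logical operations and real quantifiers are
semi--algebraic (Tarski--Seidenberg). So are derivatives and pointwise limits of semi--algebraic
families of functions.
\item[(c)] The connected components of the members of a semi--algebraic family form a
semi--algebraic family (Hardt triviality). One can choose a point in each non--empty member of a
family, semi--algebraically in the parameter.
\end{enumerate}
The Jacobian of (\ref{alg}) with respect to $X$ is $2B_X$, which is invertible on a wall. The graph of
a maximal wall is thus a connected component of the set of $(z,X)$ that satisfy (\ref{alg}),
$\F(X)>0$ and the signature condition. Walls are therefore analytic and semi--algebraic. At fixed $n$
they form a semi--algebraic family, parametrised by $\F$, $p$ and an initial point.

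\section{Exponents on a finite interval}\label{appB}

Let $\nu=j/\ell\in(0,1)$ be in lowest terms and put $z=\tau^\ell$. Then $D$ is a polynomial in $\tau$,
with $z^\nu=\tau^j$.

\subsection*{Odd $\ell$ is impossible}

The arc $Y(z)$ lies on an irreducible real algebraic curve $\Gamma$. By (\ref{Y}), $\tau^\ell=v(Y)$
and $\tau^{\ell+j}=\F(Y)$. Since $\ell$ and $\ell+j$ are coprime, $\tau$ is a real rational function
on $\Gamma$. The identities (\ref{Y}) and (\ref{key}) hold on an arc, and hence on all of $\Gamma$.

The real points of the smooth projective model of $\Gamma$ form a union of circles. Let $\Sigma$ be
the circle containing the arc, and consider $\tau:\Sigma\to\mathbb{RP}^1$. Moving the base point $z=1$
along the arc only rescales $\tau$ and $Y$. By avoiding finitely many positions, we can ensure that $1$
is a regular value of $\tau$, that $Y$ is finite at all its preimages, and that $Y(1)$ is a smooth point
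of $\Gamma$.

The form $B$ is fixed and is negative definite on $K$. So (\ref{key}) gives $D\geq0$ wherever $Y$ is
finite on $\Sigma$, including points outside the physical region. For odd $\ell$, however,
\begin{equation}
D\big|_{\tau=-1}=\begin{cases}4\nu(\nu-2)\,,&j\text{ even},\\ 4(\nu^2-1)\,,&j\text{ odd},\end{cases}
\end{equation}
is negative. Since $Y$ has finitely many poles, $\tau$ omits some value near $-1$. Its degree on
$\Sigma$ is therefore zero, and the regular value $1$ has an even number of preimages. There is thus a
second point of $\Sigma$ with $\tau=1$. At that point $u(Y)=v(Y)=1$ and $D=0$, so $\pi Y=0$ and
$Y=Y(1)$. But only one point of the smooth model lies over a smooth point of $\Gamma$. This is a
contradiction.

\subsection*{Even $\ell$ occurs}

Take coordinates $\xi^0,\dots,\xi^\ell$, with $u=\xi^0$ and $v=\xi^\ell$, and let
$Y(\tau)=(1,\tau,\dots,\tau^\ell)$. We first find a cubic that satisfies (\ref{Y}), and then correct its
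signature.

Consider combinations of the monomials $\xi^i\xi^k\xi^m$ with $i+k+m=\ell+j$. By weighted homogeneity
it is enough to impose (\ref{Y}) at $\tau=1$. We thus need $a\xi^0+(1-a)\xi^\ell$ to lie in the span of
the corresponding forms $\xi^i+\xi^k+\xi^m$. Let $h$ be a vector annihilated by all of them. For
$0\leq i,k\leq\ell-1$ with $i+k=\ell-1$ or $\ell$, compare the triples $(i+1,k,m)$ and $(i,k+1,m)$,
where $m=j$ or $j-1$. This gives $h^{i+1}-h^i=h^{k+1}-h^k$. The two values of $i+k$ together force all
these differences to be equal, so $h^i\propto3i-\ell-j$. Then
\begin{equation}
ah^0+(1-a)h^\ell\ \propto\ 3(1-a)\ell-\ell-j=0\,,
\end{equation}
and the required cubic exists. For it, $X=z^{-\nu/2}Y$ solves (\ref{alg}) with $f=z^\gamma$, and
eqs.~(\ref{split})--(\ref{D3}) hold.

The projection $\pi$ annihilates $Y$ and $dY/d\tau$ at $\tau=1$. Therefore
\begin{equation}
-6B\big(\pi Y(\tau_1),\pi Y(\tau_2)\big)=(\tau_1-1)^2(\tau_2-1)^2H(\tau_1,\tau_2)\,,
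\end{equation}
where $H$ is a symmetric polynomial of degree at most $\ell-2$ in each variable. The polynomials
$(\tau-1)^2\tau^i$, $0\leq i\leq\ell-2$, are the values on $Y(\tau)$ of a basis of the linear forms
vanishing on $\Pi$. So the coefficient matrix of $H$ represents $-6B$ on $K$, and we must make it
positive definite.

The diagonal $H(\tau,\tau)=D/(\tau-1)^4$ has degree exactly $2\ell-4$. It is positive for $\tau>0$ by
(\ref{D3}). It is positive for $\tau\leq0$ as well: since $\ell$ is even and $j$ is odd, the first
term of (\ref{D}) is positive there and the others are non--negative. For small $\epsilon>0$, the
polynomial $H(\tau,\tau)-\epsilon\sum_{i=0}^{\ell-2}\tau^{2i}$ is then non--negative on $\mathbb R$,
so it equals $b_1^2+b_2^2$ for real polynomials $b_1,b_2$ of degree at most $\ell-2$. Consequently
\begin{equation}
H_+(\tau_1,\tau_2)=b_1(\tau_1)b_1(\tau_2)+b_2(\tau_1)b_2(\tau_2)
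+\epsilon\sum_{i=0}^{\ell-2}\tau_1^i\tau_2^i
\end{equation}
has a positive definite coefficient matrix and the same diagonal as $H$. By symmetry,
$H-H_+=(\tau_1-\tau_2)^2R(\tau_1,\tau_2)$, with $R$ symmetric and of degree at most $\ell-4$ in each
variable ($R=0$ if $\ell=2$). The symmetric polynomial
\begin{equation}
\hat R(\tau_1,\tau_2,\tau_3)=\sum_{i<k}R(\tau_i,\tau_k)-\sum_iR(\tau_i,1)+R(1,1)
\end{equation}
reduces to $R(\tau_1,\tau_2)$ at $\tau_3=1$.

Cubic forms on $\E$ correspond one--to--one, through $\tri{Y(\tau_1),Y(\tau_2),Y(\tau_3)}$, to
symmetric polynomials of degree at most $\ell$ in each of three variables. Add to our cubic the one
corresponding to
\begin{equation}
\tfrac16(\tau_1-\tau_2)^2(\tau_1-\tau_3)^2(\tau_2-\tau_3)^2\,\hat R\,.
\end{equation}
This vanishes at $\tau_1=\tau_2$, so it changes neither (\ref{Y}) nor $\Pi$ and $K$. At $\tau_3=1$ it
replaces $H$ by $H_+$. The kinetic terms of the new theory are thus positive at $z=1$, and hence on an
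interval around it.

\section{Exponents at large warping}\label{appC}

\subsection*{The scaling limit}

We prove (\ref{gammas}). The idea of taking a limit of the cubic along a curve that runs to infinity
was used for complete scalar manifolds by Lindemann~\cite{Lin}. Here the bound (\ref{CS}) takes the
place of completeness.

The Gram determinant of $X,X'$ with respect to $B_X$ is $ff''/3-f'^2/9$. It cannot be positive, so
$\gamma\leq3/2$. We may assume $\gamma<3/2$, and we set $a=2\gamma/3\in(0,1)$ as before.

Restrict the cubic to the span of $X(z)$ near the end under study. By (a) and Gaussian elimination,
there are linear coordinates in which $X^i\sim z^{m_i}$, with distinct rational $m_i$. Let $\lambda$
tend to that end. By (\ref{diag}),
\begin{equation}\label{limdiag}
T(\lambda z_1,\lambda z_1,\lambda z_2)/f(\lambda)\ \longrightarrow\
a\,z_1z_2^{\gamma-1}+(1-a)\,z_2^\gamma\,.
\end{equation}
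By (\ref{CS}), $T(\lambda z_1,\lambda z_2,\lambda z_3)/f(\lambda)$ is then bounded for fixed positive
arguments. Expand it in products of the functions $X^i(\lambda z)/X^i(\lambda)$. These converge to the
linearly independent functions $z^{m_i}$, so evaluation at finitely many points shows that the
coefficients are bounded. Each non--zero coefficient behaves as a constant times
$\lambda^{m_i+m_k+m_l-\gamma}$. It therefore converges, and its limit vanishes unless
$m_i+m_k+m_l=\gamma$.

Label the basis vectors $e_w$ by the \emph{weights} $w=m_i-\gamma/3$. The limits define a new bracket,
with coefficients $d_{w,w',w''}$ that vanish unless $w+w'+w''=0$. Discard the weights that occur in
no non--zero coefficient, and let $\mathcal S$ be the finite set that remains. By (\ref{limdiag}), the
curve $\sum_wz^{w+\gamma/3}e_w$ solves (\ref{alg}) for the new bracket, with
\begin{equation}
f=z^\gamma\,,\qquad p=a\,\xi^{a-1}\,,\qquad q=(1-a)\,\xi^a\,,
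\end{equation}
where $\xi^w$ is the coordinate dual to $e_w$. In particular $a$ and $a-1$ belong to $\mathcal S$.

From now on $X=\sum_we_w$ denotes the point $z=1$ of this curve and $B=B_X$, so that
$B(e_w,e_{w'})=d_{w,w',-w-w'}$. This form is a limit of forms with one positive eigenvalue, and
$B(X,X)=1$. It thus has exactly one positive eigenvalue, and (\ref{window}) gives
$\frac13\leq a\leq\frac23$.

Let $\mathcal S_0=\mathcal S\setminus\{a,a-1\}$. For $w\in\mathcal S_0$ we have $B(X,e_w)=0$, while
$B(e_w,\cdot)\neq0$ by the definition of $\mathcal S$. By (\ref{lin}),
\begin{equation}\label{neg}
d_{w,w,-2w}<0\quad\text{and}\quad-2w\in\mathcal S\qquad\text{for every }w\in\mathcal S_0\,.
\end{equation}

\subsection*{The allowed weights}

We now suppose that $\frac13<a<\frac23$ and $a\neq\frac12$, and reach a contradiction in four steps.

\emph{Step 1.} Start from a non--zero weight and multiply repeatedly by $-2$. By (\ref{neg}) we stay
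in $\mathcal S$ until we reach $a$ or $a-1$, and we must reach one of them because $\mathcal S$ is
finite. So every non--zero weight is $(-\frac12)^kb$, with $b\in\{a,a-1\}$ and $k\geq0$, and all the
numbers $(-\frac12)^ib$ with $0\leq i\leq k$ are weights. Since $\frac13<|b|<\frac23$, neither $-2a$
nor $-2(a-1)$ is a weight. Hence $B(e_a,e_a)=B(e_{a-1},e_{a-1})=0$. Together with (\ref{neg}), this
shows that no coefficient with a repeated weight is positive.

\emph{Step 2.} The vector $e=a\,e_a-(1-a)e_{a-1}$ has $B(X,e)=0$ and $B(X',e)=p(e)/2\neq0$. By
(\ref{lin}), $B(e,e)<0$. Thus $B(e_a,e_{a-1})\neq0$, and $1-2a$ is a weight. As
$0<|1-2a|<\frac13$, Step~1 gives $1-2a=(-\frac12)^kb$ with $k\geq1$ and $-b/2\in\mathcal S_0$. The
other element of $\{a,a-1\}$ is
\begin{equation}
b'=-b\,\big(1+(-\tfrac12)^k\big)\,.
\end{equation}
The case $k=1$ would give $|b'|<\frac13$, so $k\geq2$.

\emph{Step 3.} Rescale the weights so that they are integers with no common factor. Then $b$ is even,
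and at least one weight is odd. We claim that $b'$ is odd. Otherwise all odd weights lie in
$\mathcal S_0$. Split $X=X_++X_-$ into its parts of even and odd weight. A non--zero coefficient
contains an even number of odd weights, so
\begin{equation}
0=B(X,X_-)=2\tri{X_+,X_-,X_-}=2B(X_-,X_-)\,.
\end{equation}
By (\ref{lin}), $B(X_-,\cdot)=0$. But for the largest odd weight $w$,
\begin{equation}
B(X_-,e_{-2w})=\sum_{w'\ {\rm odd}}d_{w',\,2w-w',\,-2w}=d_{w,w,-2w}<0\,.
\end{equation}
This proves the claim. So $-b'/2$ is not a weight, and by Step~1
\begin{equation}\label{chain}
\mathcal S\subset\{0,\,b'\}\cup\{(-\tfrac12)^ib:\ i\geq0\}\,.
\end{equation}

\emph{Step 4.} The sum $B(X,e_{-b/2})=\sum_{w,w'}d_{w,w',-b/2}$ vanishes, and by (\ref{neg}) it has a
negative term. It therefore has a positive term, whose three weights are distinct by Step~1. Among
three distinct numbers from $\{0\}\cup\{(-\frac12)^ib\}$, the largest modulus exceeds the sum of the
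other two, so they cannot add up to zero. One of the three weights must then be $b'$, and the
remaining one is
\begin{equation}
b/2-b'=b\,\big(\tfrac32+(-\tfrac12)^k\big)\,.
\end{equation}
For $k\geq2$ this has the sign of $b$ and a larger modulus. Since $b'$ has the opposite sign, no
element of (\ref{chain}) has this property. This contradiction leaves only
$a\in\{\frac13,\frac12,\frac23\}$, and proves (\ref{gammas}).

\subsection*{The bound on the warping}

Let $[\gamma_-,\gamma_+]$ be the image of $J\subset[0,\infty)$ under $c^2\mapsto3/(c^2+2)$. On a
segment with $c^2\in J$, choose $z$ and the scale of $X$ so that the segment starts at $z=0$, extends
to positive $z$, and has $f(0)=f'(0)=1$. Integrating $(f/f')'=(c^2+2)/3$ gives
\begin{equation}\label{growth}
(1+z/\gamma_-)^{\gamma_-}\leq f\leq(1+z/\gamma_+)^{\gamma_+}\,,\qquad0<f'\leq f\,.
\end{equation}

Suppose that no bound (\ref{bound}) exists. Then for every $\lambda>0$ there is such a segment
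containing $[0,\lambda]$. By (b) and (c) we can choose the theory and the wall semi--algebraically in
$\lambda$. The corresponding functions $T_\lambda$ are bounded at fixed arguments, by (\ref{diag}),
(\ref{CS}) and (\ref{growth}). By (a) and (b) they converge, as $\lambda\to\infty$, to a symmetric
semi--algebraic function $T_\infty$ on $(0,\infty)^3$.

The functions $T_\infty(\cdot,z_2,z_3)$ span a space of dimension at most $n+1$, because the vanishing
of determinants passes to the limit. Let $X^i(z)$ be a basis of this space. By symmetry,
$T_\infty=\tri{X(z_1),X(z_2),X(z_3)}$ for a symmetric trilinear form, and the vectors $X(z)$ span the
space on which it is defined. Since $T_\infty(z,z,z_3)$ is affine in $z$, the curve $X$ solves
(\ref{alg}). Every Gram matrix $\big(T_\infty(z,z_i,z_k)\big)_{ik}$ has at most one positive
eigenvalue, and $f=T_\infty(z,z,z)$ obeys the first pair of inequalities in (\ref{growth}). So $X$ is
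a weak wall whose growth exponent at infinity lies in $[\gamma_-,\gamma_+]$. This contradicts
(\ref{gammas}).

\subsection*{Polyhedral cones}

Suppose that a wall with unbounded warping stays in a cone with finitely many generators $E_i$, and
that $\tri{E_i,E_k,E_m}\geq0$. This inequality holds for the generators of a nef cone. By (c) we can
write $X=\sum_ix^i(z)E_i$ with semi--algebraic $x^i\geq0$. Every term in the resulting expansion of
$T(\lambda z_1,\lambda z_2,\lambda z_3)/f(\lambda)$ is non--negative, and is at most $1$ when
$z_1=z_2=z_3=1$. By (a), each term converges to a monomial with a non--negative coefficient. Hence all
the $d_{w,w',w''}$ are non--negative, and (\ref{neg}) shows that $\mathcal S_0$ is empty. For
$a=\frac12$ the only weights would be $\pm\frac12$, and no three of these add up to zero. The
asymptotic value $c^2=2$, which corresponds to $8$ in heterotic M-theory, is therefore impossible in
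such a cone.

\begin{thebibliography}{99}

\bibitem{ABKS} O.~Aharony, M.~Berkooz, D.~Kutasov and N.~Seiberg,
``Linear dilatons, NS5-branes and holography,'' JHEP {\bf 10} (1998) 004 [hep-th/9808149].

\bibitem{AADG} I.~Antoniadis, A.~Arvanitaki, S.~Dimopoulos and A.~Giveon,
``Phenomenology of TeV Little String Theory from Holography,''
Phys.\ Rev.\ Lett.\ {\bf 108} (2012) 081602 [arXiv:1102.4043].

\bibitem{GM} G.~F.~Giudice and M.~McCullough, ``A Clockwork Theory,''
JHEP {\bf 02} (2017) 036 [arXiv:1610.07962].

\bibitem{CIS} K.~Choi, S.~H.~Im and C.~S.~Shin, ``General Continuum Clockwork,'' arXiv:1711.06228.

\bibitem{INO} S.~H.~Im, H.~P.~Nilles and M.~Olechowski,
``Heterotic M-Theory from the Clockwork Perspective,'' JHEP {\bf 01} (2019) 151 [arXiv:1811.11838].

\bibitem{RS} L.~Randall and R.~Sundrum, ``A large mass hierarchy from a small extra dimension,''
Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 3370 [hep-ph/9905221].

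\bibitem{ADMP} I.~Antoniadis, A.~Delgado, C.~Markou and S.~Pokorski,
``The effective supergravity of Little String Theory,'' arXiv:1710.05568.

\bibitem{KR} A.~Kehagias and A.~Riotto, ``The Clockwork Supergravity,'' arXiv:1710.04175.

\bibitem{AMR} I.~Antoniadis, C.~Markou and F.~Rondeau,
``Aspects of compactification on a linear dilaton background,'' arXiv:2106.15184.

\bibitem{KLW} L.~Kaufmann, S.~Lanza and T.~Weigand,
``Asymptotics of 5d Supergravity Theories and the Emergent String Conjecture,'' arXiv:2412.12251.

\bibitem{CKLW} V.~Cort\'es, L.~Kaufmann, D.~Lindemann and T.~Weigand,
``Positivity theorems for 5d supergravities and their role in Quantum Gravity,'' arXiv:2612.27370.

\bibitem{GST1} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend,
``The Geometry of N=2 Maxwell-Einstein Supergravity and Jordan Algebras,''
Nucl.\ Phys.\ B {\bf 242} (1984) 244.

\bibitem{GST2} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend,
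``Gauging the d=5 Maxwell-Einstein Supergravity Theories: More on Jordan Algebras,''
Nucl.\ Phys.\ B {\bf 253} (1985) 573.

\bibitem{BKVP} E.~Bergshoeff, R.~Kallosh and A.~Van~Proeyen,
``Supersymmetry in singular spaces,'' JHEP {\bf 10} (2000) 033 [hep-th/0007044].

\bibitem{CDKVP} A.~Ceresole, G.~Dall'Agata, R.~Kallosh and A.~Van~Proeyen,
``Hypermultiplets, domain walls and supersymmetric attractors,''
Phys.\ Rev.\ D {\bf 64} (2001) 104006 [hep-th/0104056].

\bibitem{LOSW} A.~Lukas, B.~A.~Ovrut, K.~S.~Stelle and D.~Waldram,
``Heterotic M-theory in five dimensions,'' Nucl.\ Phys.\ B {\bf 552} (1999) 246 [hep-th/9806051].

\bibitem{CDL} V.~Cort\'es, M.~Dyckmanns and D.~Lindemann,
``Classification of complete projective special real surfaces,''
Proc.\ London Math.\ Soc.\ {\bf 109} (2014) 423 [arXiv:1302.4570].

\bibitem{ST} J.~Sonner and P.~K.~Townsend,
``Axion-dilaton domain walls and fake supergravity,'' hep-th/0703276.

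\bibitem{AFT} I.~Antoniadis, S.~Ferrara and T.~R.~Taylor,
``N=2 heterotic superstring and its dual theory in five dimensions,''
Nucl.\ Phys.\ B {\bf 460} (1996) 489 [hep-th/9511108].

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer (1998).

\bibitem{vdD} L.~van~den~Dries, {\it Tame Topology and O-minimal Structures},
Cambridge University Press (1998).

\bibitem{Lin} D.~Lindemann, ``Limit geometry of complete projective special real manifolds,''
arXiv:2009.12956.

\end{thebibliography}
\end{document}
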